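\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\SPM}{\mathsf{SPM}}
\newcommand{\plf}{\mathrm{len}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\bd}{\partial}
\newcommand{\seg}{\overline}
\newcommand{\Ot}{\widetilde{O}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{The Geodesic Diameter of Polygonal Domains in $O(n^{6+\epsilon})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the exact computation of the geodesic diameter of a polygonal domain with $n$ corners and any number of holes. The first algorithm, due to Bae, Korman, and Okamoto, takes $O(n^{7.73})$ time, and the best bound known so far is $O(n^{7.4+\epsilon})$. We present a randomized algorithm that runs in $O(n^{6+\epsilon})$ expected time. It rests on the following observation: the domain can be cut into about $n^2$ convex faces so that, on average, the shortest paths between two faces begin and end in only polylogarithmically many ways. We also construct domains on which the geodesic distance has $\Omega(n^5)$ local maxima, where only $\Omega(n^2)$ was known.
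\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Poly$ be a \emph{polygonal domain} with $n$ corners and $h$ holes, that is, a compact connected planar region bounded by $h+1$ disjoint simple polygons with $n$ sides in total. The \emph{geodesic distance} $\dist(s,t)$ is the length of a shortest path from $s$ to $t$ inside $\Poly$. Our subject is the computation of the \emph{geodesic diameter} $\diam(\Poly)=\max_{s,t\in\Poly}\dist(s,t)$.

When $h=0$, two corners realize the diameter. Chazelle~\cite{c82} found them in quadratic time, and Hershberger and Suri~\cite{hs97} eventually did so in linear time.

Holes make the problem much harder. Bae, Korman, and Okamoto~\cite{bko} discovered that both points of a diametral pair may be interior, and proved that at least five shortest paths then join them. From this they obtained $O(n^7)$ candidate pairs, which they checked with the two-point query structures of Chiang and Mitchell~\cite{cm}. The total time is $O(n^{7.73})$ or $O(n^7(\log n+h))$. An $O(n^4\log n)$ bound was announced in~\cite{kp}, but is reported in~\cite{bko} to be incorrect. De Berg, Miltzow, and Staals~\cite{bms} checked the same candidates with a better, randomized query structure and reached $O(n^{7.4+\epsilon})$. More recently, Wang~\cite{w} obtained $O(n^5\log n)$ time when one point is confined to the boundary and $O(n^{4+\epsilon})$ time when both are; for the unrestricted problem he lists $O(n^{7.4+\epsilon})$ as the best known bound. Gao, Kisfaludi-Bak, and Lid\'on~\cite{gkl} gave a near-linear approximation scheme, and an exact algorithm of much higher degree for general polygonal surfaces.

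In this paper, we show that \emph{the geodesic diameter can be computed exactly in $O(n^{6+\epsilon})$ expected time, for every fixed $\epsilon>0$} (Theorem~\ref{thm:main}). This improves all of the above bounds for the unrestricted exact problem, for every $h\ge1$. We first reduce the comparison of the diameter with a threshold to about $n^6$ distance tests. The known query structures are too expensive for these, since polylogarithmic query time requires $O(n^{9+\epsilon})$ preprocessing~\cite{bms}. Like those structures, ours is indexed by about $n^4$ pairs of regions, each with $O(n)$ possible paths. Our main new ingredient is that, for suitable regions, only about $n^4$ of these $n^5$ possibilities are ever shortest (Theorem~\ref{thm:keys}). We need not find them all, since a random sample of the tests reveals those that matter.

A local maximum of $\dist$ is called a \emph{maximal pair}. Bae, Korman, and Okamoto asked how many maximal pairs a domain can have, and gave the bounds $\Omega(n^2)$ and $O(n^7)$. We raise the lower bound to $\Omega(n^5)$ (Theorem~\ref{thm:lower}). Thus no algorithm that visits every maximal pair can beat ours by more than a factor of $n^{1+\epsilon}$. We do not close this gap.

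Several of our tools come from earlier work. The use of convexity in Section~\ref{sec:convex} is a variant of an argument in~\cite{bko}. Cutting the shortest path maps of all corners at once, and storing envelopes in a tree of cuttings, follows~\cite{bms}. The amortization in Section~\ref{sec:charac} is in the spirit of multiple-source shortest paths in planar graphs~\cite{k}. The two uses of randomness in Section~\ref{sec:algorithm} are modeled on Clarkson~\cite{cl} and Chan~\cite{ch}.

Section~\ref{sec:pre} fixes the notation and decomposes the domain. Section~\ref{sec:convex} produces the candidate pairs, Section~\ref{sec:charac} proves the combinatorial bound, and Section~\ref{sec:algorithm} gives the algorithm. Section~\ref{sec:conclusion} discusses what remains open, and Appendix~\ref{sec:example} contains the construction with many maximal pairs.

\section{Preliminaries}\label{sec:pre}
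We use the model of~\cite{bko}: a real RAM in which operations on constantly many polynomials of constant degree in constantly many variables take constant time. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$. Let $V$ be the set of corners; we may assume that no corner has angle $\pi$. Two points \emph{see} each other if the segment between them lies in $\Poly$. This can be tested in $O(\log n)$ time after $\Ot(n^2)$ preprocessing~\cite{pv}.

\paragraph{Shortest path map.}
For each $w\in V$, the shortest path map $\SPM(w)$ has size $O(n)$ and can be built in $O(n\log n)$ time~\cite{hs99}. It divides $\Poly$ into cells according to the last corner $v$ on a shortest path from $w$, where possibly $v=w$. By joining $v$ to the vertices of its cell we refine the map into $O(n)$ \emph{fans}. A fan is star-shaped about its \emph{apex} $v$, and $\dist(w,t)=\dist(w,v)+\|v-t\|$ holds on it. It is bounded by two segments from $v$, called its \emph{walls}, and by one straight or hyperbolic arc. This arc either lies on $\bd\Poly$ or is shared with exactly one other fan. We build all $n$ maps, with point location structures. They have $O(n^2)$ walls in total.

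\paragraph{Path-length function.}
For $u,v\in V$, define the convex function
\[ \plf_{u,v}(s,t):=\|s-u\|+\dist(u,v)+\|v-t\| \]
on $\Real^4$. If $s$ does not see $t$, then $\dist(s,t)=\plf_{u,v}(s,t)$ for the first and last corners $u,v$ of a shortest path. In that case also $\dist(s,t)=\min_{w\in V}(\dist(w,s)+\dist(w,t))$, so $2n$ point locations give $\dist(s,t)$, $u$, and $v$ in $O(n\log n)$ time.

\paragraph{Chords and faces.}
A \emph{chord} is a maximal segment contained in $\Poly$. We draw the chords that contain the sides of $\Poly$ and those that contain $O(n\log n)$ randomly chosen walls. Let $r=O(n\log n)$, $r\ge n$, bound their number. The points where two drawn chords meet are called \emph{vertices}; they include the corners. The vertices cut each drawn chord into $O(r)$ \emph{edges}. The chords cut $\Poly$ into \emph{faces} of total complexity $O(r^2)$. Since both sides at every reflex corner are extended, all angles of a face are less than $\pi$, so the faces are convex. We triangulate each face so that its dual tree, suitably rooted, has depth $O(\log n)$. The word \emph{triangle of a face} refers to these triangulations.

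\begin{lemma}\label{lem:net}
With probability at least $1/2$, the interior of every triangle of every face meets only $O(n)$ fans, counted over all $n$ maps.
\end{lemma}
\begin{proof}
Segments, with the ranges cut out by open triangles, have bounded VC-dimension. By the $\epsilon$-net theorem~\cite{hw}, with probability at least $1/2$ every open triangle that avoids the sampled walls meets only $O(n)$ walls. In each map, group together the one or two fans that have the same arc. An open triangle in $\Poly$ that meets a group but none of its walls is contained in that group, and this happens for at most one group per map.
\end{proof}

We check this property in $\Ot(n^4)$ time and resample until it holds. From now on the decomposition is fixed, and ``chord'' means a drawn chord. For a triangle $B$ of a face, let $\Lambda(B)$ be the set of pairs $(u,v)$ such that a fan of $\SPM(u)$ with apex $v$ meets the interior of $B$. Then $|\Lambda(B)|=O(n)$. Whenever $t\in B$ and $s$ does not see $t$, we have $\dist(s,t)=\plf_{u,v}(s,t)$ for some $(u,v)\in\Lambda(B)$.

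\paragraph{Generic pairs.}
A pair $(s,t)$ of interior points is \emph{generic} if the following hold. Neither point lies on the boundary of a fan or on a line through two vertices, the line through $s$ and $t$ contains no corner, and the values $\plf_{u,v}(s,t)$ are distinct. In Section~\ref{sec:algorithm} we also require that these values differ from the current threshold, and that the pair avoids the cell boundaries of our search structures. Only finitely many algebraic hypersurfaces of $\Real^4$ are excluded in this way. If a generic pair does not see each other, its first and last corners are unique.

\section{Extreme Pairs and Convexity}\label{sec:convex}
Let $D_0:=\max_{w\in V,\,t\in\Poly}\dist(w,t)$, which can be read off the maps. If $\dist(s,t)>D_0$, then neither point is a corner. Moreover, $s$ does not see $t$, because the Euclidean diameter of $\Poly$ is attained by two corners.

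For a triangle $B$ of a face, let $\diam_B:=\max\{\dist(s,t)\mid s\in\Poly,\ t\in B\}$. The \emph{equations of $B$} are the following $O(n)$ equations in $(s,t,\lambda)\in\Real^5$: that $\plf_{u,v}(s,t)=\lambda$, for each $(u,v)\in\Lambda(B)$; that $s$ lies on the line of a given side of $\Poly$; and that $t$ lies on the line of a given side of $B$.

\begin{lemma}\label{lem:extreme}
Let $D_0<\lambda\le\diam_B$, and let $x$ be the lexicographically smallest point of $\Poly\times B$ with $\dist(x)\ge\lambda$. Then $(x,\lambda)$ satisfies four equations of $B$ whose gradients with respect to $(s,t)$ are linearly independent. If $\lambda=\diam_B$, it satisfies five whose gradients with respect to $(s,t,\lambda)$ are linearly independent.
\end{lemma}
\begin{proof}
Let $\mathcal F$ consist of the functions $\plf_{u,v}$, $(u,v)\in\Lambda(B)$, that equal $\dist$ at $x$. They are differentiable at $x$. By continuity, at every point of $\Poly\times B$ near $x$ the function $\dist$ agrees with some member of $\mathcal F$.

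If the first claim fails, some $\xi\ne0$ in $\Real^4$ is orthogonal to the gradients of all satisfied equations. Then $x\pm\theta\xi\in\Poly\times B$ for small $\theta>0$, and $f(x\pm\theta\xi)\ge\lambda$ for all $f\in\mathcal F$. This holds by continuity if $\dist(x)>\lambda$, and by convexity if $\dist(x)=\lambda$. One of the two points $x\pm\theta\xi$ is lexicographically smaller than $x$, a contradiction.

If the second claim fails, we similarly get $(\xi,\nu)\ne0$ such that $x\pm\theta\xi\in\Poly\times B$ and $\nabla f(x)\cdot\xi=\nu$ for all $f\in\mathcal F$. As $\mathcal F$ is nonempty, $\xi\neq0$. Convexity gives $\dist(x\pm\theta\xi)\ge\lambda\pm\theta\nu$. Since $\lambda$ is the maximum, $\nu=0$, and we reach the same contradiction.
\end{proof}

Solutions with independent gradients are isolated. Hence each choice of four or five equations has $O(1)$ of them, and they can be found in constant time.

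\begin{corollary}\label{cor:cand}
Let $B$ be a triangle of a face.
\begin{enumerate}
\item[(i)] If $\diam_B>D_0$, then a pair realizing $\diam_B$ can be found in $O(n^6\log n)$ time.
\item[(ii)] Given $D\ge D_0$, we can list in $\Ot(n^4)$ time a set $X_B\subset\Poly\times B$ of $O(n^4)$ generic pairs such that $\diam_B>D$ if and only if $\dist(x)>D$ for some $x\in X_B$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), solve all $O(n^5)$ systems of five equations, and evaluate $\dist$ at each solution in $\Poly\times B$.

For (ii), put $\lambda=D+\eta$ for a sufficiently small $\eta>0$, and solve all systems of four equations. Keep the solutions in $\Poly\times B$ in which neither point is a corner. Move each into the interior of $\Poly\times B$ by a generic displacement much smaller than $\eta$. If $\diam_B>D$, then $\diam_B\ge\lambda$, and the point given by Lemma~\ref{lem:extreme} still has $\dist>D$ after the move. The converse is trivial.

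The small quantities are handled symbolically. The displacement is $\eta_1$ times an inward direction plus $(\eta_2,\dots,\eta_5)$, where $\eta\gg\eta_1\gg\dots\gg\eta_5>0$. The pairs will only take part in tests of constant size, and the outcome of such a test for all sufficiently small parameters can be decided in constant time. Since there are finitely many tests, all outcomes are consistent with one choice of real parameters for which the pairs are generic.
\end{proof}

\section{Properties of Shortest Paths between Faces}\label{sec:charac}
We now describe how a shortest path leaves the face of $s$ and enters the face of $t$.

Let $s$ lie in a triangle $B$ of a face $F$. The triangles on the tree path from the root to $B$ form a convex polygon $U$ with $O(\log n)$ sides. We call these sides the \emph{doors} of $s$. A door $\delta$ bounds a triangle $B_\delta\subseteq U$, which is its neighbor on the side of the root. The part of $F$ on the other side of $\delta$, including $\delta$, is the \emph{pocket} of $\delta$. Each point of $\bd F$ lies in $O(\log n)$ pockets of $F$.

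Let $u$ be a corner. If $u$ and $B_\delta$ lie on opposite sides of the line of $\delta$, then each maximal open interval of $\delta$ seen by $u$ spans an open cone with apex $u$, called a \emph{beam} of $u$ through $\delta$. If $u$ is an endpoint of $\delta$, its only beam is the open half-plane that is bounded by the line of $\delta$ and meets $B_\delta$. Since $F$ is convex, $u$ sees every point of a beam that has $\delta$ as a door.

Consider a generic pair $(s,t)$ that does not see each other, with first corner $u$ and last corner $v$. If $u$ is a vertex of $U$, let $\delta$ be a door with endpoint $u$, chosen by a fixed rule. Otherwise, let $\delta$ be the door through which $\seg{us}$ enters $U$. In both cases $s$ lies in a beam $\beta$ of $u$ through $\delta$. Define $\delta'$ and $\beta'$ in the same way from $t$ and $v$. The two \emph{keys} of $(s,t)$ are its source key $(\delta,\delta',u,v,\beta)$ and its target key $(\delta,\delta',u,v,\beta')$. The following is our main combinatorial result.

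\begin{theorem}\label{thm:keys}
Over all generic pairs, only $O(n)$ distinct keys have a given pair of doors, and there are only $\Ot(n^4)$ distinct keys in total.
\end{theorem}

The idea is to fix two chords, one crossed near $s$ and one near $t$, and to bound the keys for all their pairs of edges together. As the crossing point moves along the second chord, each way of starting the path is charged once when it appears and once for each vertex that it survives. Two shortest paths cannot cross near both ends, and this will limit the survivors at a vertex to $O(r)$.

\subsection{Proof of Theorem~\ref{theorem:dummy}}\label{sec:proof}
\makeatletter\@namedef{r@theorem:dummy}{{1}{}}\makeatother
Fix chords $M$ and $L$. Suppose that a shortest path of a generic pair crosses $M$ at a point $x$ before its first corner $u$, and crosses $L$ at a point $y$ after its last corner $v$. We call its part from $x$ to $y$ a \emph{transit}, with \emph{head} $\seg{xu}$ and \emph{tail} $\seg{vy}$. A transit meets $M$ only at $x$ and $L$ only at $y$, because chords are themselves shortest paths. By genericity, the line of a head or tail contains no second vertex, and the transit bends at $v$. Hence the \emph{obstacle at $v$}, that is, the sector outside $\Poly$ at $v$, lies in the convex angle formed by the transit there.

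The \emph{type} of a transit records three things: the side of $M$ containing $u$, the side of $L$ containing $v$, and the side of the directed line from $v$ to $y$ containing the obstacle at $v$. We fix one of the eight types until the end of Lemma~\ref{lem:sign}.

An \emph{atom} of $u$ on $M$ is a maximal open interval of $M$ that is seen by $u$ and contains no vertex. The start $x$ of a transit lies in an atom of $u$, and also in the interior of a fan of $\SPM(v)$ with apex $u$. The fans of $\SPM(v)$ meet $M$ in $O(n)$ intervals, and the vertices cut these into $O(r)$ pieces. Therefore:
\begin{itemize}
\item[$(*)$] For fixed $v$ and $M$, there are $O(r)$ pairs $(u,\alpha)$ such that $\alpha$ is an atom of $u$ on $M$ that meets the interior of a fan of $\SPM(v)$ with apex $u$.
\end{itemize}

We say that two segments \emph{cross} if they share a single point that is interior to both. We shall use the following exchange argument. \emph{If the heads of two transits cross at $q$, then their parts from $q$ onward have only $q$ in common.} Indeed, suppose that $p$ is another common point. Both parts from $q$ to $p$ are shortest. Following the first transit to $q$ and the second to $p$ then gives a shortest path that bends at the interior point $q$ of $\Poly$, which is impossible.

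Two transits form a \emph{fork} at a point $y_0\in L$ if they have the same last corner and end on opposite sides of $y_0$.

\begin{lemma}\label{lem:fork}
Let $W_1,W_2$ and $W_1',W_2'$ be two forks at $y_0$. Then the heads of some $W_i$ and some $W_j'$ do not cross.
\end{lemma}
\begin{proof}
Suppose that all four pairs of heads cross. By the exchange argument, the tails of one fork are disjoint from the tails of the other. Let $v,v'$ be the last corners, named so that $v'$ is no farther from the line of $L$ than $v$. Let $T$ be the triangle spanned by the tails of $W_1$ and $W_2$. If $v'$ were to the left or to the right of $T$, then its tail ending on the opposite side of $y_0$ would meet a tail from $v$. So $v'$ is in the interior of $T$.

The head of $W_1'$ crosses the heads of $W_1$ and $W_2$. Let $q$ be the later of these crossings along $W_1'$; say that it lies on $W_1$. The part of $W_1'$ from $q$ to $v'$ avoids $L$ and, by the exchange argument, both tails from $v$. Thus $q$ is in the interior of $T$ as well.

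Now follow $W_1$ from $q$ to $v$. It meets neither $L$ nor its own tail before $v$. If it meets the tail of $W_2$, it runs straight along that tail to $v$, being a shortest path. In either case it arrives at $v$ within the closed angle of $T$. The obstacle at $v$ therefore lies in that angle, so it is to the left of one tail and to the right of the other. This contradicts the fact that $W_1$ and $W_2$ have the same type.
\end{proof}

Call a pair $(u,\alpha)$ \emph{active} at $y_0$ if there is a fork at $y_0$ whose two transits start in the atom $\alpha$ and have first corner $u$.

\begin{lemma}\label{lem:active}
At any $y_0\in L$, only $O(r)$ pairs are active.
\end{lemma}
\begin{proof}
Choose a fork for each active pair. Think of $M$ as horizontal, with the first corners above it. Let $Z$ consist of the corners and the vertices on $M$, so that $|Z|=O(r)$. The triangle spanned by $u$ and one of its atoms lies in $\Poly$, and so contains no point of $Z$ other than $u$.

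Let $\alpha_1,\alpha_2$ be consecutive active atoms of $u$, from left to right, and let $\Theta$ be the triangle spanned by their four heads. Then $\Theta$ contains a point of $Z\setminus\{u\}$, since otherwise its whole base would lie in one atom. Charge $(u,\alpha_1,\alpha_2)$ to a highest such point $z$. The two heads from $\alpha_1$ pass strictly to the left of $z$, and the two from $\alpha_2$ strictly to the right. In particular, $u$ charges $z$ only once.

Suppose that $(u',\alpha_1',\alpha_2')$ with $u'\ne u$ also charges $z$, where $u'$ is not higher than $u$. As $u'$ is higher than $z$, it lies outside $\Theta$, say to the right. The heads from $\alpha_1'$ are to the right of the heads from $\alpha_2$ at the height of $u'$, and to their left at the height of $z$. So all four pairs cross, contrary to Lemma~\ref{lem:fork}. Hence each point of $Z$ is charged at most once, and at most $n+|Z|$ pairs are active.
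\end{proof}

The \emph{signature} of a transit is $(u,\alpha,v,e)$, where $\alpha$ is the atom of $u$ containing $x$, and $e$ is the edge of $L$ containing $y$.

\begin{lemma}\label{lem:sign}
The transits from $M$ to $L$ have $O(r^2)$ distinct signatures.
\end{lemma}
\begin{proof}
Choose one transit for each signature. For each $(u,\alpha)$, sort its chosen transits by their endpoints on $L$, and divide the list into maximal \emph{runs} with a common last corner.

Apart from their apices, tails with the same $u$ and different last corners lie in the interiors of different fans of $\SPM(u)$. So such tails are disjoint. Two last corners $a\ne b$ therefore cannot alternate as $a,b,a,b$ in the list. To see this, consider the triangle spanned by the two tails from $a$. If $b$ is outside it, the first tail from $b$ meets a tail from $a$; if $b$ is inside, the second one does. The last corners of the runs thus form a Davenport--Schinzel sequence of order two, and a list with $k$ distinct last corners has at most $2k-1$ runs~\cite{sa}. By $(*)$, there are $O(nr)$ runs in total.

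The number of edges reached by a run is at most one plus the number of vertices of $L$ between its first and last endpoints. A given vertex $y_0$ lies in this way within at most one run of $(u,\alpha)$, and then $(u,\alpha)$ is active at $y_0$. By Lemma~\ref{lem:active}, the number of signatures is $O(nr)+O(r)\cdot O(r)$.
\end{proof}

We can now prove the theorem. By symmetry, it suffices to count source keys $(\delta,\delta',u,v,\beta)$.

\paragraph{Keys with given doors.}
At most $2n$ keys have $u$ at an endpoint of $\delta$. For any other key, $\seg{us}$ crosses $\delta$ into the interior of $B_\delta$, and it does so within a fan of $\SPM(v)$ with apex $u$. By Lemma~\ref{lem:net}, there are $O(n)$ such fans. Each determines $u$ and $v$. It also meets $\delta$ in $O(1)$ intervals, each of which determines $\beta$. This gives $O(n)$ keys.

\paragraph{All keys.}
Let $F$ and $F'$ be the faces of $s$ and $t$. We describe each end of the path by a \emph{start}. If $u$ is a vertex of $F$, the start at $s$ is $(F,u)$. Otherwise $\seg{us}$ enters $F$ through an atom $\alpha$ of $u$ on some chord, and the start is $(F,u,\alpha)$. The start leaves $O(\log n)$ choices for $\delta$, because $u$ or $\alpha$ lies in the pocket of $\delta$. The start and $\delta$ determine $\beta$: in the first case $u$ has only one beam, and in the second the cone over $\alpha$ meets $\delta$ in an interval seen by $u$.

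If $u\notin F$ and $v\notin F'$, the path contains a transit between the two chords through which these faces are entered. Its type and signature determine the start at $s$, the corner $v$, and the entry edge of $F'$, which leaves $O(\log n)$ choices for $\delta'$. Summing Lemma~\ref{lem:sign} over all types and all $r^2$ pairs of chords gives $O(r^4\log^2n)$ keys.

If $v\in F'$, there are $O(r^2)$ choices for the start $(F',v)$ at $t$. For each of them there are $O(r^2)$ possible starts at $s$, by $(*)$ applied to every chord. The case $u\in F$ is the same with the ends exchanged. These cases again give $O(r^4\log^2n)$ keys. Since $r=O(n\log n)$, Theorem~\ref{thm:keys} follows. \hfill$\Box$

\section{Computing the Geodesic Diameter}\label{sec:algorithm}
We first show how to compare the diameter with a threshold $D\ge D_0$. Two known results are needed.
\begin{itemize}
\item[(A)] Given $m$ partially defined trivariate algebraic functions of constant description complexity, one can build in $O(m^{3+\epsilon})$ expected time a structure that returns the function attaining their upper envelope at a query point in $O(\log^2m)$ time~\cite{aas}.\footnote{Any general position assumption on the functions is harmless here. Our queries are generic, so a sufficiently small perturbation of the functions does not change the outcome of a test.}
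\item[(B)] Given $m$ algebraic surfaces of constant degree in $\Real^3$ and a constant $k$, any cell of constant complexity can be cut into $O(k^{3+\epsilon})$ connected cells of constant complexity, each crossed by at most $m/k$ surfaces. This takes $O(m)$ expected time, and the constant in $O(k^{3+\epsilon})$ does not depend on $k$~\cite{cegs,am}.
\end{itemize}

\paragraph{One pair of doors.}
A single pair $(u,v)$ may have many source beams and many target beams. The next lemma pays only for the sum of these numbers, and not for their product.

\begin{lemma}\label{lem:door}
Let $K$ be a set of $m$ keys with doors $\delta,\delta'$. In $O(m^{3+\epsilon})$ expected time we can build a structure with the following property. Given a generic pair $(s,t)$ such that $\delta$ is a door of $s$ and $\delta'$ is a door of $t$, it accepts or rejects in $O(\log^3 n)$ time. It accepts only if $\dist(s,t)<D$, and it does accept if $\dist(s,t)<D$ and both keys of $(s,t)$ are in $K$.
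\end{lemma}
\begin{proof}
Choose coordinates $t=(t_1,t_2)$ so that $\delta'$ lies on the horizontal axis and $B_{\delta'}$ is above it. For each $(u,v)$ occurring in $K$, let $S_{u,v}$ and $T_{u,v}$ be the unions of its source beams and of its target beams. Put $\rho:=D-\dist(u,v)-\|s-u\|$ and
\[ \varphi_{u,v}(s,\tau):=\sup\{\,\sigma \mid (\tau,\sigma)\in T_{u,v},\ \|(\tau,\sigma)-v\|\le\rho\,\}. \]
The value is $-\infty$ if this set is empty or if $s\notin S_{u,v}$. We accept if $\varphi_{u,v}(s,t_1)>t_2$ for some $(u,v)$.

If $\dist(s,t)<D$ and both keys are in $K$, then $s\in S_{u,v}$, $t\in T_{u,v}$, and $\|t-v\|<\rho$. Since beams are open, we accept. Conversely, suppose that we accept by virtue of $(u,v)$. Then $s$ sees $u$, and some point $t^*\in T_{u,v}$ directly above $t$ has $\|t^*-v\|\le\rho$. Let $p$ be the point where $\seg{vt^*}$ meets $\delta'$. Both $v$ and $t$ see $p$, and $\|p-t\|<\|p-t^*\|$ because $t_2>0$. Hence $\dist(v,t)<\rho$, and so $\dist(s,t)<D$.

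It remains to evaluate $\max\varphi_{u,v}$ quickly. Write $v=(v_1,v_2)$. With $(u,v)$ we associate the following surfaces in the $(s,\tau)$-space:
\begin{itemize}
\item for each line bounding a source beam, the plane on which $s$ lies on that line;
\item the plane $\tau=v_1$ and the surface $\rho=|\tau-v_1|$;
\item for each nonvertical line bounding a target beam, the surface on which the point of that line with abscissa $\tau$ is at distance $\rho$ from $v$.
\end{itemize}
There are $O(m)$ surfaces in total, each contained in an algebraic surface of constant degree. On a connected region that avoids the surfaces of $(u,v)$, the function $\varphi_{u,v}$ has a single form. It is $-\infty$, or the height at $\tau$ of the upper half of the circle of radius $\rho$ about $v$, or the height at $\tau$ of a fixed ray bounding a target beam. Which form applies is found by binary search among the beams at one point of the region.

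Apply (B) recursively with a large constant $k$, starting from $\Real^3$, until no surface crosses a cell. Consider a cell crossed by $m'$ surfaces, and one of its children. At most $m'$ functions have a surface that crosses the cell but none that crosses the child. On the child each has a single form, and we store these forms in a structure (A). The expected construction time satisfies
\[ C(m')=O(k^{3+\epsilon})\bigl(C(m'/k)+\Ot(m'^{\,3+\epsilon})\bigr), \]
where the hidden logarithm is $\log m$. This gives $C(m)=O(m^{3+\epsilon})$ after rescaling $\epsilon$. Every function is stored exactly once along each path from the root to a leaf. A query follows one such path and consults $O(\log n)$ structures (A).
\end{proof}

\paragraph{Testing a threshold.}
We now combine these structures with the candidate pairs of Section~\ref{sec:convex}.

\begin{lemma}\label{lem:decide}
Given $D\ge D_0$, all triangles $B$ with $\diam_B>D$ can be found in $O(n^{6+\epsilon})$ expected time.
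\end{lemma}
\begin{proof}
List the sets $X_B$ of Corollary~\ref{cor:cand}(ii), and discard the pairs that see each other. The union $X$ of what remains has $\Ot(n^6)$ pairs.

Sample each pair of $X$ independently with probability $1/n$, and compute the keys of the sampled pairs. This takes $\Ot(n)$ time per pair, since the beams of a corner $u$ can be read off the fans of $\SPM(u)$ with apex $u$. For each pair of doors, build the structure of Lemma~\ref{lem:door} on the keys found. If $m_1,m_2,\dots$ are the numbers of keys in these structures, Theorem~\ref{thm:keys} bounds the cost by
\[ \sum_i O(m_i^{3+\epsilon})\le O(n^{2+\epsilon})\sum_i m_i=\Ot(n^{6+\epsilon}). \]

Next, scan each $X_B$. For a pair $(s,t)$, query the $O(\log^2n)$ structures that belong to a door of $s$ and a door of $t$. If one of them accepts, go on to the next pair. Otherwise compute $\dist(s,t)$ in $O(n\log n)$ time. If the result exceeds $D$, report $B$ and stop scanning $X_B$. The output is correct for every sample, by Corollary~\ref{cor:cand}(ii).

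At most one distance computation per triangle returns more than $D$. Every other one is made for a pair that has a key missed by the sample. A key shared by $j$ pairs of $X$ is missed with probability $(1-1/n)^j$. In expectation it therefore causes at most $j(1-1/n)^j\le n$ distance computations. By Theorem~\ref{thm:keys}, their total expected number is $\Ot(n^5)$, and their cost is $\Ot(n^6)$.
\end{proof}

\paragraph{Finding the maximum.}
Start with $D=D_0$ and a pair that realizes it. In each round, apply Lemma~\ref{lem:decide}. If no triangle is reported, then $D=\diam(\Poly)$. Otherwise, choose a reported triangle $B$ uniformly at random, compute $\diam_B$ and a pair realizing it by Corollary~\ref{cor:cand}(i), and set $D:=\diam_B$. In expectation, at most half of the reported triangles are reported again. So the expected number of rounds is $O(\log n)$. The expected costs of one round are collected below.

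\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
Step & Number of items & Total time\\
\hline\hline
Listing the candidate pairs & $\Ot(n^6)$ & $\Ot(n^6)$\\ \hline
Computing the keys of the sampled pairs & $\Ot(n^5)$ & $\Ot(n^6)$\\ \hline
Storing the keys & $\Ot(n^4)$ & $O(n^{6+\epsilon})$\\ \hline
Querying the structures & $\Ot(n^6)$ & $\Ot(n^6)$\\ \hline
Evaluating the pairs not accepted & $\Ot(n^5)$ & $\Ot(n^6)$\\ \hline
Maximizing over one triangle & $O(n^5)$ & $\Ot(n^6)$\\ \hline
\end{tabular}
\end{center}

Absorbing the logarithmic factors into $n^\epsilon$, we obtain our main result.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, the geodesic diameter of a polygonal domain with $n$ corners and any number of holes, together with a diametral pair, can be computed in $O(n^{6+\epsilon})$ expected time. The output is always correct.
\end{theorem}

\section{Concluding Remarks}\label{sec:conclusion}
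We have lowered the exponent for the geodesic diameter from $7.4$ to $6$. The following theorem, proved in Appendix~\ref{sec:example}, limits how much further one can go by enumeration.

\begin{theorem}\label{thm:lower}
There are polygonal domains with $n$ corners and $\Omega(n^5)$ maximal pairs. These pairs consist of interior points, and lie in distinct connected components of a single set $\{(s,t)\mid\dist(s,t)\ge\lambda\}$.
\end{theorem}

This is not a lower bound on the complexity of the diameter problem itself. It does show that an algorithm running in $o(n^5)$ time could visit neither all maximal pairs nor all components of such a set.

The natural target is thus $O(n^{5+\epsilon})$ time, which we have not achieved. Two steps of our algorithm would have to improve together: the candidate pairs could no longer be listed one by one, and the structures for different pairs of doors would have to share work. It also remains open whether $\Theta(n^5)$ is the true maximum number of maximal pairs; the best upper bound we know is still the $O(n^7)$ of~\cite{bko}. Finally, we ask whether the bound of Theorem~\ref{thm:main} can be attained deterministically.

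\appendix
\section{A Domain with Many Maximal Pairs}\label{sec:example}
In this section we prove Theorem~\ref{thm:lower}. As in the examples of~\cite{bko}, the domain consists of rooms joined by narrow corridors. We first define a function $G$ on $\Real^4$ with $\Omega(N^5)$ stable local maxima. We then build a domain with $O(N)$ corners whose distance function, after rescaling, is close to $G$.

\subsection{The model function}
Let $a_1,a_2,a_3$ be unit vectors with sum zero, and let $a^\perp$ denote $a$ rotated by $90^\circ$. Let $\Delta$ be the closed disk of radius $1/10$ about the origin. For $\mu>1/9$, the function
\[ \Psi(w):=\sum_{k=1}^3\sqrt{\mu+a_k\cdot w} \]
is strictly concave on $\Delta$, with maximum $3\sqrt\mu>1$ at the origin. Fix $\mu$ so close to $1/9$ that the strictly convex set $C:=\{w\in\Delta\mid\Psi(w)\ge1\}$ lies in the interior of $\Delta$.

Inscribe in $C$ an $N$-gon with the origin in its interior, and enlarge it slightly. This gives a convex polygon
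\[ Q=\{w\mid b_l\cdot w\le c_l,\ l=1,\dots,N\} \]
in the interior of $\Delta$, whose vertices are outside $C$ and whose edge midpoints are in the interior of $C$. We choose it so that the unit normals $b_l$ differ from the $a_k$.

Put $p_i:=20Ni-2/3$ for $|i|\le N$, and $q_j:=20j$ for $0\le j<N$. The set $\Gamma$ of all numbers $(p_i-q_j)/2$ lies in $10\mathbb Z-1/3$ and contains $10g-1/3$ for every integer $|g|\le N^2$. For $z\in\Real^2$ and $w\in\Delta$, define
\[ G(z,w):=\min\Bigl\{\ \min_{k,\ \gamma\in\Gamma}\bigl[(a_k^\perp\cdot z-\gamma)^2-\mu-a_k\cdot w\bigr],\ \ \min_l\,[\,c_l-b_l\cdot w\,]\Bigr\}. \]

\begin{lemma}\label{lem:model}
There are $\Omega(N^5)$ compact subsets of $\Real^4$ with disjoint interiors such that $G$ is negative on the boundary of each and positive somewhere inside each.
\end{lemma}
\begin{proof}
There are $\Omega(N^4)$ triples in $\Gamma$ with $\gamma_1+\gamma_2+\gamma_3=-1$. For each, put $e_k:=a_k^\perp\cdot z-\gamma_k$, so that $e_1+e_2+e_3=1$, and let $Y$ be the triangle $\{z\mid e_1,e_2,e_3\ge0\}$. These triangles are disjoint. On $Y$, the number $\gamma_k$ is the element of $\Gamma$ nearest to $a_k^\perp\cdot z$. The rays from the origin through the edge midpoints of $Q$ cut $\Delta$ into $N$ sectors $J$, each containing one vertex of $Q$. We take all the products $Y\times J$.

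If $z\in\bd Y$, some $e_k$ vanishes, and $G\le-\mu-a_k\cdot w<0$. If $w\in\bd J$, then either $w\notin Q$ and $G<0$, or $w$ is in the interior of $C$. In the latter case $\sum_k e_k=1<\Psi(w)$, so $e_k^2<\mu+a_k\cdot w$ for some $k$, and again $G<0$.

Finally, take $w$ in the interior of $Q$ near its vertex in $J$. Then $\Psi(w)<1$, so some $z\in Y$ has $e_k>\sqrt{\mu+a_k\cdot w}$ for all $k$. At this point $G>0$.
\end{proof}

The conclusion of Lemma~\ref{lem:model} also holds for every continuous function that is sufficiently close to $G$ on the union of these sets.

\subsection{The domain}
We choose, in this order, a large $R$, a much larger $H$, and a small $\theta>0$.

The first room is the polygon whose vertices are the points $a_k+\theta p_ia_k^\perp$ and $Rb_l$, joined in angular order about the origin. The second room is defined in the same way with $q_j$ in place of $p_i$. It is then reflected in a vertical line and placed at distance $H$ to the right of the first. We describe its points by their coordinates before the reflection. In each room, a neighborhood of the origin that does not depend on $\theta$ sees all the vertices.

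Halfway between the rooms we place three rectangles of width $2$, one for each $k$. Rectangle $k$ has marks at positions $\theta p_i$ on its left side and $\theta q_j$ on its right side, measured in the same direction. We add the following polygonal arcs:
\begin{itemize}
\item from the vertex $(k,i)$ of the first room to the left mark $i$ of rectangle $k$, of length $H-\theta^2(p_i^2/2+\mu)$;
\item from the right mark $j$ of rectangle $k$ to the vertex $(k,j)$ of the second room, of length $H-\theta^2q_j^2/2$;
\item between the two vertices $Rb_l$, of length $2H+4-2R+\theta^2c_l$.
\end{itemize}
These arcs can be drawn disjointly with $O(1)$ bends each. Lead them radially out of each room, around it along nested squares, and into parallel horizontal lanes. Because the second room is reflected, the arcs from both rooms reach the lanes in the same order. An arc can be lengthened by any factor between $1$ and nearly $3$ by doubling back twice within its own lane. For large $H$, this range includes the prescribed lengths, which need a factor close to $2$.

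Consider the points $s=\theta z+\theta^2w$ in the first room and $t=-\theta z$ in the second, with $(z,w)$ in a fixed bounded set. Since $H$ is large, a shortest route from $s$ to $t$ uses either one arc of the third kind, or two arcs that meet the same rectangle. Write $\xi=a_k^\perp\cdot z$. Up to $O(\theta^3)$, the three straight parts of the route $(k,i,j)$ have lengths
\[
1-\theta\,a_k\cdot z-\theta^2a_k\cdot w+\tfrac{\theta^2}{2}(p_i-\xi)^2,\qquad
2+\tfrac{\theta^2}{4}(p_i-q_j)^2,\qquad
1+\theta\,a_k\cdot z+\tfrac{\theta^2}{2}(q_j+\xi)^2 .
\]
Adding the two arcs, we find that this route has length
\[ 2H+4+\theta^2\Bigl[\bigl(\xi-\tfrac{p_i-q_j}{2}\bigr)^2-\mu-a_k\cdot w\Bigr]+O(\theta^3). \]
In the same way, the route through the vertices $Rb_l$ has length
\[ 2H+4+\theta^2\bigl[c_l-b_l\cdot w+(b_l^\perp\cdot z)^2/R\bigr]+O(\theta^3). \]

Now thicken the arcs into corridors. The result is a polygonal domain with $O(N)$ corners. As the width of the corridors tends to zero, its geodesic distances converge uniformly to the lengths of the shortest routes. Thus, if $R$ is large, $\theta$ is small, and the corridors are narrow enough, then
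\[ \theta^{-2}\bigl(\dist(s,t)-2H-4\bigr) \]
is as close to $G(z,w)$ as we wish on the sets of Lemma~\ref{lem:model}.

The map $(z,w)\mapsto(s,t)$ is a linear bijection. Hence $\dist$ attains its maximum over the image of each of these sets at an interior point. That point is a maximal pair, and $\dist$ exceeds $\lambda:=2H+4$ there, while it is less than $\lambda$ on the boundary of the image. This gives $\Omega(N^5)$ maximal pairs in distinct components of $\{\dist\ge\lambda\}$, and proves Theorem~\ref{thm:lower}. \hfill$\Box$

\end{document}
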